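\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\End}{\operatorname{End}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\ol}{\overline}

\title{Congruences for the partition function in a single square class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Radu proved that the partition function $p(n)$ has no linear congruences
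modulo $2$ or $3$, and that those modulo larger primes obey a quadratic
residue condition.  We solve the corresponding problem for the sparse
sequences $p\!\left(\frac{Dm^2+1}{24}\right)$, where $D\equiv23\pmod{24}$ is
square-free.  We prove that such a sequence is not eventually periodic modulo
any prime that splits in $\Q(\sqrt{-D})$.  This includes the prime $3$ for
every $D$.  We also prove that a prime dividing all of its terms is
$O_\epsilon(D^{1/2+\epsilon})$.  The proofs use a meromorphic modular form of
weight $4$ with double poles at CM points of $X_0(6)$.  A congruence forces
every one of these points to collide with another after reduction, and we
show that collisions are too scarce.  As a consequence, for every prime
$\ell$, the partition numbers prime to $\ell$ meet at least $5/12$ of these
square classes.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

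The partition function $p(n)$ counts the nonincreasing sequences of positive
integers with sum $n$.  Ramanujan discovered that
\[
 p(5n+4)\equiv0\pmod5,\qquad
 p(7n+5)\equiv0\pmod7,\qquad
 p(11n+6)\equiv0\pmod{11},
\]
and Ono \cite{Ono2000} showed that there are congruences
$p(An+B)\equiv0\pmod\ell$ for every prime $\ell\geq5$.

A complementary line of work determines where congruences cannot occur.
Newman \cite{Newman} proved that $p(n)$ is not eventually periodic to any
modulus greater than $1$.  Ahlgren and Boylan \cite{AB} proved that
Ramanujan's congruences are the only ones with $A=\ell$.  Settling
conjectures of Subbarao and of Ahlgren and Ono, Radu \cite{Radu2012,Radu2013}
proved that a congruence $p(An+B)\equiv0\pmod\ell$ requires
\begin{equation}\label{eq:radu}
 \ell\geq5,\qquad \ell\mid A,\qquad \leg{1-24B}{\ell}\neq1.
\end{equation}

These theorems concern sets of $n$ of positive density.  The Hecke operators,
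on the other hand, organize the partition numbers by the square class of
$24n-1$, and a square class contains only $O(\sqrt X)$ integers $n\leq X$.
Throughout, $D\equiv23\pmod{24}$ is a positive square-free integer,
$K:=\Q(\sqrt{-D})$ has class number $h(-D)$, and
\[
 p_D(m):=p\!\left(\frac{Dm^2+1}{24}\right)\qquad((m,6)=1).
\]
We put $p_D(m):=0$ when $(m,6)>1$.  The problem is to decide for which primes
$\ell$ this sequence can satisfy a congruence.

For $\ell=2$, Ono \cite{Ono2010} conjectured that both parities occur
infinitely often among these partition numbers, and Ono and Swaminathan
\cite{OS} proved his conjecture.  Their argument starts from a congruence
modulo $4$ between $p(n)$ and the coefficients of a mock theta function, and
so it gives no information at odd primes.  For $\ell\geq5$, Choi \cite{Choi}
recently studied the class $D=23$ in his proof of Newman's conjecture for
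moduli prime to $6$.  For general $D$, the problem appears to have been open
at every odd prime.

Our first theorem solves it for all split primes, in the stronger form of
Newman's theorem.  Since $-D\equiv1\pmod{24}$, the primes $2$ and $3$ always
split in $K$.

\begin{theorem}\label{thm:main}
 If the prime $\ell$ splits in $K$, then $p_D(m)$ is not eventually periodic
 modulo $\ell$.  Furthermore, we have $\ell\nmid p_D(m)$ for some
 \begin{equation}\label{eq:bound}
  m\leq 8h(-D)+1.
 \end{equation}
 In particular, for every $D$, at least two residue classes modulo $3$ occur
 infinitely often among the numbers $p_D(m)$ with $(m,6)=1$.
\end{theorem}

The nonperiodicity is new even for $\ell=2$, although at that prime Ono
\cite{Ono2026} has a sharper bound than \eqref{eq:bound}.  Letting $D$ vary,
we obtain the correct order of magnitude for the number of square classes
that support $p(n)$ modulo $\ell$.

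\begin{corollary}\label{cor:density}
 Let $\ell$ be any prime.  Among the square-free $D\equiv23\pmod{24}$, those
 for which $\ell\nmid p_D(m)$ for infinitely many $m$ have lower relative
 density at least
 \[
  \frac{\ell}{2(\ell+1)}\ \geq\ \frac5{12}
 \]
 if $\ell\geq5$.  If $\ell\leq3$, then every $D$ has this property.
\end{corollary}

\noindent For comparison, the theorem of Kohnen and Ono \cite{KO} on class
numbers prime to $\ell$ produces $\gg\sqrt Y/\log Y$ square classes up to $Y$.

Theorem~\ref{thm:main} cannot hold for all primes, since Ramanujan's
congruences show that $5$, $7$, or $11$ divides every $p_D(m)$ as soon as it
divides $D$.  The next theorem treats an arbitrary prime.  It reduces the
existence of a congruence to a finite test, and it gives the analogue of
\eqref{eq:radu}.

\begin{theorem}\label{thm:general}
 For a prime $\ell$, the following are equivalent.
 \begin{enumerate}
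 \item We have $\ell\mid p_D(m)$ for all $m$ prime to $6\ell$.
 \item We have $\ell\mid p_D(m)$ for all but finitely many $m$ prime to $6\ell$.
 \item We have $\ell\mid p_D(m)$ for all $m\leq8h(-D)+1$ prime to $6\ell$.
 \end{enumerate}
 If these conditions hold, then for every $\epsilon>0$ we have
 \begin{equation}\label{eq:necessary}
  5\leq\ell<D,\qquad \ell\leq C_\epsilon D^{1/2+\epsilon},\qquad
  \leg{-D}{\ell}\neq1,
 \end{equation}
 where $C_\epsilon$ depends only on $\epsilon$.
\end{theorem}

For example, if $\ell\equiv23\pmod{24}$ is prime, then infinitely many of the
numbers $p((\ell m^2+1)/24)$ are prime to $\ell$.  For these primes, the
nonvanishing proved by Ahlgren and Boylan therefore already occurs in one
explicit square class.

To prove these results, we use a formula of L\"obrich and Schwagenscheidt
\cite{LS}, which places the numbers $p_D(m)$ in the Fourier expansion of a
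weight $4$ meromorphic modular form $F_D$ on $\Gamma_0(6)$.  The poles of
$F_D$ are double, and they lie at the CM points of discriminant $-D$.  We
adapt the technique of Ono and Swaminathan \cite[Section~3]{OS}, who showed
in characteristic $2$ that a CM pole with unit residue survives reduction
because it meets no other pole.  Reductions of forms with CM poles modulo odd
primes also appear in the work of Choi \cite{Choi}, who uses $F_{23}$, and in
the classifications of simple congruences by Rolen \cite{Rolen} and Wang
\cite{Wang}.  There an auxiliary discriminant is small compared with $\ell$,
whereas here $D$ is prescribed and may be arbitrarily large.

At a split prime, we separate CM points of different conductors.  A Hecke
operator then creates poles of $F_D$ modulo $\ell$ that cannot be cancelled,
and this is incompatible with periodicity.  At the remaining primes the CM
points are supersingular and can collide.  We count the collisions and find
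a point that avoids them.  If $\ell$ ramifies, then one collision is
unavoidable, but its contribution is exactly offset by the factor $1/D$ in
the polar part of $F_D$.

\begin{remark}
Theorem~\ref{thm:main} does not say which residue classes occur.  In
particular, it does not show that $3\mid p(n)$ infinitely often, which
remains open.  The constant $C_\epsilon$ is ineffective, because we use
Siegel's lower bound for $h(-D)$.  All of our other bounds are explicit.
\end{remark}

Section~\ref{sec:forms} describes the form $F_D$, its Hecke translates, and a
criterion for their nonvanishing modulo $\ell$.  Section~\ref{sec:geometry}
studies the reduction of CM points at split, inert, and ramified primes.  We
prove Theorem~\ref{thm:main} and Corollary~\ref{cor:density} in
Section~\ref{sec:main}, and Theorem~\ref{thm:general} in
Section~\ref{sec:general}.

\section{Meromorphic modular forms and \texorpdfstring{$p(n)$}{p(n)}}
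\label{sec:forms}

In this section we reduce the nonvanishing of partition numbers modulo $\ell$
to a statement about differences of CM values.  We write $q=e^{2\pi iz}$ and
$\Theta=q\,d/dq$, and we let $\chi=\leg{-D}{\cdot}$ and
$\varepsilon=\leg{12}{\cdot}$.  A bar over a power series or a polynomial
denotes reduction modulo $\ell$.

\subsection{The partition form of weight \texorpdfstring{$4$}{4}}

Define
\begin{equation}\label{eq:FD}
 F_D(z):=\frac1{4\pi^2}
 \sum_{\substack{a,b,c\in\Z,\ a>0,\ 6\mid a\\ b^2-4ac=-D}}
 \frac{\varepsilon(b)}{(az^2+bz+c)^2}.
\end{equation}
Its relation to partitions is \cite[Proposition~1.7]{LS}.

\begin{theorem}[L\"obrich--Schwagenscheidt]\label{thm:LS}
 The function $F_D$ is a meromorphic modular form of weight $4$ on
 $\Gamma_0(6)$ that vanishes at every cusp.  Its expansion at $\infty$ is
 \begin{equation}\label{eq:expansion}
  F_D=\sum_{n\geq1}\Bigl(\sum_{dm=n}\chi(d)\,d\cdot
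  \varepsilon(m)\,m^3p_D(m)\Bigr)q^n.
 \end{equation}
\end{theorem}

A point $z\in\mathbb H$ represents the pair
$(E,C)=(\C/(\Z z+\Z),\langle\frac16\rangle)$ on $X_0(6)$.  For $(f,6)=1$, let
$Z_f$ be the set of points $(E,C)$ for which $\End(E)$ is the order of
conductor $f$ in $K$ and $C$ is stable under $\End(E)$.  This set is stable
under $\operatorname{Gal}(\ol\Q/\Q)$.  Because $2$ and $3$ split in $K$, each
such $E$ has exactly four stable cyclic subgroups of order $6$.  Its only
automorphisms are $\pm1$, and so
\begin{equation}\label{eq:count}
 \#Z_1=4h(-D).
\end{equation}

Suppose that a weight $4$ form $G$ has at most a double pole at a noncuspidal
point $y$.  In a local coordinate $u$ at $y$, we may write
\[
 G\cdot\left(\frac{dq}{q}\right)^2
 =\bigl(\beta_y(G)+O(u)\bigr)\left(\frac{du}{u}\right)^2.
\]
The \emph{biresidue} $\beta_y(G)$ does not depend on $u$.  As $\Gamma_0(6)$
has no elliptic points, it can be computed on $\mathbb H$.

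\begin{lemma}\label{lem:poles}
 The following are true.
 \begin{enumerate}
 \item The poles of $F_D$ are double poles at the points $y\in Z_1$, and
 $\beta_y(F_D)=\pm1/D$.
 \item If $r\nmid6D$ is prime, then $F_D|T_r$ vanishes at every cusp.  Its
 poles have order at most $2$ and lie in $Z_1\cup Z_r$, and
 $\beta_y(F_D|T_r)=\pm r/D$ for every $y\in Z_r$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Let $z_0\in\mathbb H$ be the root of a positive definite form $[a,b,c]$ of
 discriminant $-D$.  Then $\cO_K=\Z[az_0]$, and $\langle\frac16\rangle$ is
 stable under $az_0$ exactly when $6\mid a$.  Hence the roots of the forms in
 \eqref{eq:FD} are the points above $Z_1$.  Exactly one term is singular at
 each such $z_0$, and $\varepsilon(b)=\pm1$ because $b^2\equiv1\pmod{24}$.
 Since
 \[
  az^2+bz+c=\sqrt{-D}\,(z-z_0)+O\bigl((z-z_0)^2\bigr)
  \qquad\text{and}\qquad (dq/q)^2=-4\pi^2dz^2,
 \]
 the biresidue is $\varepsilon(b)/D$.  This proves (1).

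 Let $\gamma$ run over the $r+1$ maps $z\mapsto rz$ and $z\mapsto(z+k)/r$,
 where $0\leq k<r$.  In weight $4$, we have
 \[
  (F_D|T_r)\,dz^2=r\sum_\gamma\gamma^*\bigl(F_D\,dz^2\bigr).
 \]
 This form vanishes at the cusps.  The points $\gamma z$ are the images of
 $(E,C)$ under the isogenies of degree $r$.  If one of them lies in $Z_1$,
 then $\Z+r\cO_K$ acts on $(E,C)$, and so $(E,C)\in Z_1\cup Z_r$.  Now
 suppose that $(\C/\Lambda,C)\in Z_r$.  Then $\cO_K\Lambda$ contains $\Lambda$
 with index $r$, and it is the only $\cO_K$-stable lattice that does so.  The
 image of $C$ in $\C/\cO_K\Lambda$ is $\cO_K$-stable because $r\nmid6$.
 Therefore, exactly one summand has a pole, and (2) follows from (1).
\end{proof}

\subsection{A coordinate on \texorpdfstring{$X_0(6)$}{X0(6)}}

We use the Hauptmodul and the weight $4$ cusp form
\[
 t:=\frac{\eta(z)^5\eta(3z)}{\eta(2z)\eta(6z)^5}=q^{-1}-5+6q+\cdots,
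 \qquad
 \Delta_6:=\bigl(\eta(z)\eta(2z)\eta(3z)\eta(6z)\bigr)^2=q-2q^2-\cdots.
\]
The four cusps are $t=\infty,0,-8,-9$.  The form $\Delta_6$ has a simple zero
at each of them and no other zeros.  The following classical identities can
be checked by comparing divisors and leading coefficients (see also
\cite{Maier}, where the coordinate is $72/t$):
\begin{gather}
 (\Theta t)^2=\Delta_6\cdot t(t+8)(t+9),\label{eq:theta}\\
 \left(\frac{\eta(z)}{\eta(2z)}\right)^{24}=\frac{t^3(t+8)}{(t+9)^3},\qquad
 \left(\frac{\eta(z)}{\eta(3z)}\right)^{12}=\frac{t^2(t+9)}{(t+8)^2}.
 \label{eq:lower}
\end{gather}
If $s$ is the second function in \eqref{eq:lower}, then
$j=(s+27)(s+243)^3/s^3$.  It follows that $t$ is a root of the monic
polynomial
\begin{equation}\label{eq:Phi}
 \Phi_j(X):=(X+12)^3(X^3+252X^2+3888X+15552)^3-j\,X^6(X+8)^2(X+9)^3.
\end{equation}
In particular, the value $t_y$ at a CM point $y$ is an algebraic integer.

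\subsection{Survival of double poles}

Fix a prime $\ell$ and an embedding $\ol\Q\subset\ol\Q_\ell$, and let $v$ be
the valuation with $v(\ell)=1$.  A \emph{unit} is a number of valuation zero.
The first part of the next lemma is a version for double poles of the pole
survival lemma in \cite[Section~3.4]{OS}.  For the last part, we need
Voloch's theorem \cite{Voloch} that $q$ is transcendental over the subfield
$\F_\ell(\ol j)$ of $\F_\ell((q))$.

\begin{lemma}\label{lem:survival}
 Let $Z$ be a finite union of sets $Z_f$.  Let $G$ be a meromorphic modular
 form of weight $4$ on $\Gamma_0(6)$ with integer coefficients.  Assume that
 $G$ vanishes at every cusp, and that its poles have order at most $2$ and
 lie in $Z$.  Then the following are true.
 \begin{enumerate}
 \item We have $\ol G\neq0$ if there is a point $y\in Z$ such that
 $t_y(t_y+8)(t_y+9)$ is a unit and
 \begin{equation}\label{eq:criterion}
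  v\bigl(\beta_y(G)\bigr)+2\sum_{y'\in Z\setminus\{y\}}v(t_y-t_{y'})\leq0.
 \end{equation}
 \item If $\ol G\neq0$, then $\operatorname{ord}_q\ol G\leq2\,\#Z+1$.
 \item If $\ol G$ is a rational function of $q$, then $\ol G=0$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 The monic polynomial $V(X):=\prod_{y\in Z}(X-t_y)^2$ lies in $\Z[X]$.  The
 modular function $V(t)G/\Delta_6$ is regular away from the cusp $\infty$,
 where its pole has order at most $2\,\#Z$ and its expansion is integral.
 Therefore, we have
 \begin{equation}\label{eq:UV}
  G=\Delta_6\cdot\frac{U(t)}{V(t)},\qquad U\in\Z[X],\qquad \deg U\leq2\,\#Z.
 \end{equation}
 Thus $\ol G\neq0$ exactly when $\ol U\neq0$, and in that case
 $\operatorname{ord}_q\ol G=1+2\,\#Z-\deg\ol U$.  This proves (2).

 By \eqref{eq:theta} and \eqref{eq:UV}, we have
 \[
  G\cdot\left(\frac{dq}q\right)^2=\frac{U(t)}{V(t)}\cdot\frac{dt^2}{t(t+8)(t+9)}.
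 \]
 Computing the biresidue in the coordinate $t-t_y$ gives
 \[
  U(t_y)=\beta_y(G)\cdot t_y(t_y+8)(t_y+9)\prod_{y'\neq y}(t_y-t_{y'})^2.
 \]
 Under the hypotheses of (1), this number has valuation at most $0$.  Since
 $t_y$ is integral, $U$ is not divisible by $\ell$.

 For (3), note that $\ol t$ is algebraic over $\F_\ell(\ol j)$ by
 \eqref{eq:Phi}.  The normalized Eisenstein series $E_{4(\ell-1)}$ is
 congruent to $1$ modulo $\ell$.  The function
 $E_{4(\ell-1)}/\Delta_6^{\ell-1}$ has poles only at the cusps, so its product
 with a suitable power of $t(t+8)(t+9)$ lies in $\Z_{(\ell)}[t]$.  Hence
 $\ol\Delta_6^{\,\ell-1}\in\F_\ell(\ol t)$, and \eqref{eq:UV} shows that
 $\ol G$ is algebraic over $\F_\ell(\ol j)$.  By Voloch's theorem, $\ol G$
 cannot be a nonconstant rational function of $q$.  Its constant term is $0$,
 and (3) follows.
\end{proof}

\section{Reduction and separation of CM points}\label{sec:geometry}

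We now produce points that satisfy \eqref{eq:criterion}.  We work over the
ring of integers $\cR$ of a sufficiently large finite extension of $\Q_\ell$,
over which the CM curves under consideration have good reduction and all of
the relevant maps are defined.  We write $\ol E$ for the geometric special
fiber of $E$.  CM actions are normalized so that $\alpha\in\End(E)\subset K$
acts on the Lie algebra as multiplication by $\alpha$.  With this convention,
every isogeny in characteristic zero is $K$-linear.  We put
$w:=(1+\sqrt{-D})/2$.

By Deuring's theorem \cite[Chapter~13]{Lang}, the algebra
$\End(\ol E)\otimes\Q$ equals $K$ if $\ell$ splits in $K$, and it is a
definite quaternion algebra otherwise.

For $\ell\geq5$, we also use that $Y_0(6)=Y_1(6)$, and that the latter is the
fine moduli scheme
\[
 \operatorname{Spec}\,\Z\left[\tfrac16,\,t,\,\tfrac1{t(t+8)(t+9)}\right].
\]
Indeed, its universal curve is the Tate normal form with parameter $c$ and
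discriminant $c^6(c+1)^3(9c+1)$, and $t=-72c/(9c+1)$.  Consequently, if
$\ell\geq5$, then $t_y(t_y+8)(t_y+9)$ is a unit at every CM point.  Moreover,
if $t_y\equiv t_{y'}$ modulo a proper ideal $I$ of $\cR$, then the
corresponding pairs are isomorphic over $\cR/I$.

\subsection{Lifting isomorphisms}

The following form of the uniqueness in Deuring's lifting theorem is well
known.  We include a proof that applies to every $\ell$.

\begin{lemma}\label{lem:lifting}
 Let $E$ and $E'$ have CM by orders of $K$ with conductors prime to $\ell$.
 Then every $K$-linear isomorphism $\phi:\ol E\to\ol{E'}$ lifts to an
 isomorphism $E\to E'$.
\end{lemma}

\begin{proof}
 The period lattices of both curves are locally principal $\cO_K$-modules at
 $\ell$, so there is an isogeny $\psi:E'\to E$ of some degree $n$ prime to
 $\ell$.  The endomorphism $\ol\psi\phi$ commutes with $K$, which is its own
 centralizer in $\End(\ol E)\otimes\Q$.  It is therefore an element
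 $\gamma\in\cO_K$.  If $f$ is the conductor of $\End(E)$, then
 $\xi:=\psi^\vee\circ(f\gamma)$ is an isogeny $E\to E'$ that reduces to
 $fn\phi$.  Reduction is injective on torsion of order prime to $\ell$, and
 so $\xi$ kills $E[fn]$.  Then $\xi/(fn)$ is a lift of $\phi$, and it has
 degree $1$.
\end{proof}

\subsection{Split primes}

The next proposition includes the primes $2$ and $3$, at which $X_0(6)$ has
bad reduction.  At these primes the level structure must be chosen
correctly.

\begin{proposition}\label{prop:split}
 Suppose that $\ell$ splits in $K$, and let $Z$ be a finite union of sets
 $Z_f$ with $(f,6\ell)=1$.  Then each of these sets contains a point $y$ for
 which $t_y(t_y+8)(t_y+9)$ is a unit and $t_y-t_{y'}$ is a unit for every
 $y'\in Z\setminus\{y\}$.
\end{proposition}

\begin{proof}
 We first show that distinct $j$-invariants occurring in $Z$ have distinct
 reductions.  Let $E$ and $E'$ have conductors $f$ and $f'$, and let
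 $\phi:\ol E\to\ol{E'}$ be an isomorphism.  Both endomorphism algebras equal
 $K$, so conjugation by $\phi$ is an automorphism of $K$.  It preserves the
 action on Lie algebras.  The element $ff'w$ differs from its conjugate by
 the unit $ff'\sqrt{-D}$, and so this automorphism is trivial.
 Lemma~\ref{lem:lifting} now gives $E\simeq E'$.

 Fix $E$ of conductor $f$, and put $j=j(E)$.  It suffices to find
 $y=(E,C)\in Z_f$ such that $t_y(t_y+8)(t_y+9)$ is a unit and $\ol{t_y}$ is a
 simple root of $\ol\Phi_j$.  Indeed, if $\ol{t_{y'}}=\ol{t_y}$, then
 \eqref{eq:Phi} shows that $j(y')$ and $j$ have the same reduction.  By the
 first paragraph, they are equal.  Then $t_y$ and $t_{y'}$ are roots of
 $\Phi_j$ above the same simple root of $\ol\Phi_j$, and so $y'=y$.

 Since $\End(\ol E)\subset\cO_K$, the only automorphisms of $\ol E$ are
 $\pm1$.  In particular, $\ol j\neq0$.  If $\ell\geq5$, then the twelve cyclic
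 subgroups of order $6$ in $\ol E$ give twelve distinct roots of $\ol\Phi_j$,
 and any stable $C$ will do.  For the remaining primes, we have
 \[
  \ol\Phi_j(X)=
  \begin{cases}
   X^8\bigl(X^4-\ol j\,(X-1)^3\bigr),&\ell=2,\\
   X^9\bigl(X^3-\ol j\,(X-1)^2\bigr),&\ell=3.
  \end{cases}
 \]
 The second factor does not vanish at $0$ or $1$, and its derivative vanishes
 only at $1$.  The roots of $X(X+8)(X+9)$ modulo $\ell$ are $0$ and $1$.
 Hence we only need to choose $C$ so that $t_y$ is a unit.

 Let $\fl$ be the prime of $K$ above $\ell$ that does not lie under $v$.
 Represent $y$ by $z\in\mathbb H$, and put $\Lambda=\Z z+\Z$.  For one of the
 two stable choices of $C[\ell]$, we have $\Z\ell z+\Z=\fl\Lambda$, where
 $\fl$ is viewed as an ideal of $\End(E)$.  By the classical factorization of
 $\Delta$-quotients \cite[Chapter~12, \S2]{Lang}, the number
 \[
  \frac{\eta(z)^{24}}{\eta(\ell z)^{24}}=\frac{\Delta(\Lambda)}{\Delta(\fl\Lambda)}
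 \]
 generates the ideal $\fl^{12}$, and so it is a unit at $v$.  If $v(t_y)$
 were positive, then \eqref{eq:lower} would show that this number has
 positive valuation.  Therefore, $t_y$ is a unit.
\end{proof}

\subsection{Inert and ramified primes}

If $\ell$ does not split, then $\ell\geq5$ and the CM points have
supersingular reduction.  As in the work of Gross and Zagier \cite{GZ}, a
collision gives two embeddings of $\cO_K$ in the same quaternion order.  We
bound the number of curves for which this can happen, in the manner of
Linnik's basic lemma.  Let $\tau(n)$ denote the number of divisors of $n$.

\begin{proposition}\label{prop:nonsplit}
 Suppose that $\ell$ is inert or ramified in $K$, and that
 \begin{equation}\label{eq:few}
  \tau(D)\sum_{0<k<D/\ell}\tau\bigl(\ell k(D-\ell k)\bigr)<h(-D).
 \end{equation}
 Then there is a point $y\in Z_1$ for which
 \[
  2\sum_{y'\in Z_1\setminus\{y\}}v(t_y-t_{y'})\leq v(D).
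 \]
\end{proposition}

\begin{proof}
 Call a curve $E$ with $\End(E)=\cO_K$ \emph{exceptional} if $\ol E$ has an
 endomorphism that anticommutes with $\sqrt{-D}$ and has degree
 $\ell k(D-\ell k)$ for some integer $0<k<D/\ell$.  We begin by showing that
 some $E$ is not exceptional.

 Fix one curve $E_0$, put $R=\End(\ol{E_0})$, and let $L\subset R$ consist of
 the elements that anticommute with $\sqrt{-D}$.  Then $L$ is an invertible
 $\cO_K$-module.  Let $N(L)$ be the greatest common divisor of the degrees of
 its elements.  The $h(-D)$ curves $E$ are the Serre tensor products
 $\fa\otimes_{\cO_K}E_0$, where $\fa$ runs over the ideal classes.  The
 reduction of this curve has endomorphism ring $\fa R\fa^{-1}$, and its
 anticommuting elements form the module
 \[
  \fa L\fa^{-1}=\fa\,(\fa^c)^{-1}L,
 \]
 where $\fa^c$ is the conjugate ideal.  If this module contains an element
 $\gamma$ of degree $n>0$, then $\cO_K\gamma=\fb\,\fa\,(\fa^c)^{-1}L$ for an
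 integral ideal $\fb$ of norm $n/N(L)$.  There are at most $\tau(n)$ such
 ideals, and each of them determines the class of $\fa^2$.  By genus theory,
 at most $\tau(D)$ classes have a given square.  Hence the left side of
 \eqref{eq:few} bounds the number of exceptional curves.

 Choose $y=(E,C)\in Z_1$ with $E$ not exceptional.  Suppose that
 $y'=(E',C')\in Z_1\setminus\{y\}$ satisfies $v(t_y-t_{y'})>0$, and put
 $I=(t_y-t_{y'})\cR$.  There is an isomorphism $\phi_I:(E,C)\to(E',C')$ over
 $\cR/I$.  Let $\phi$ be its special fiber.  In $\End(\ol E)$, define
 \[
  \alpha:=\sqrt{-D},\qquad \alpha':=\phi^{-1}\sqrt{-D}\,\phi,\qquad
  \delta:=w-\phi^{-1}w\phi=\frac{\alpha-\alpha'}2,\qquad
  \delta':=\alpha-\delta=\frac{\alpha+\alpha'}2.
 \]
 Both CM actions are normalized, and so $\delta$ kills the Lie algebra.  Thus
 $\deg\delta=\ell k$ for an integer $k\geq0$.  Since
 $\alpha^2=\alpha'^2=-D$, the trace zero elements $\delta$ and $\delta'$
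 anticommute, and $\deg\delta+\deg\delta'=D$.  It follows that
 $\delta\delta'$ anticommutes with $\alpha=\delta+\delta'$ and has degree
 $\ell k(D-\ell k)$.  As $E$ is not exceptional, we must have $\delta=0$ or
 $\delta'=0$.

 If $\delta=0$, then $\phi$ lifts by Lemma~\ref{lem:lifting}.  The lift sends
 $C$ to $C'$ because $\ell\nmid6$, which contradicts $y'\neq y$.  Therefore,
 we have $\alpha'=-\alpha$ and $D=\ell k$.  This is impossible if $\ell$ is
 inert, and the proposition follows in that case.

 Suppose that $\ell\mid D$.  There is at most one such $y'$.  Indeed, two
 conjugate-linear isomorphisms from $(\ol E,\ol C)$ give a $K$-linear
 isomorphism between their targets, and Lemma~\ref{lem:lifting} again
 applies.  By rigidity for homomorphisms of elliptic curves
 \cite[Section~2.4]{KM}, the relation $\phi_I\sqrt{-D}=-\sqrt{-D}\,\phi_I$
 holds over the Artinian ring $\cR/I$, since it holds on the special fiber.
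 On Lie algebras, it says that $2\sqrt{-D}\in I$.  Hence
 $2v(t_y-t_{y'})\leq v(D)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Assume that $\ell$ splits in $K$, so that $D$ is a unit.  We apply the
results of the previous two sections first to $F_D$, and then to one of its
Hecke translates.

\subsection{A value prime to \texorpdfstring{$\ell$}{l}}

Take $Z=Z_1$, and let $y$ be the point given by Proposition~\ref{prop:split}.
By Lemma~\ref{lem:poles}, every term in \eqref{eq:criterion} vanishes for
$G=F_D$.  Lemma~\ref{lem:survival} and \eqref{eq:count} show that the
coefficient of $q^n$ in $F_D$ is prime to $\ell$ for some $n\leq8h(-D)+1$.
By \eqref{eq:expansion}, we have $\ell\nmid p_D(m)$ for some divisor $m$ of
$n$.  This proves \eqref{eq:bound}.

\subsection{Nonperiodicity}

Suppose that $p_D(m)$ is eventually periodic modulo $\ell$.  We may take the
period $T$ to be a multiple of $12\ell D$.  In $\F_\ell$, we then have
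\[
 \varepsilon(m)\,m^3p_D(m)=\psi(m)+e(m),
\]
where $\psi$ has period $T$ and $e$ has finite support.  The function
$\kappa(d):=\chi(d)\,d\in\F_\ell$ also has period $T$.  Accordingly,
\eqref{eq:expansion} gives $\ol{F_D}=A+B$, where
\[
 A=\sum_{n\geq1}a(n)q^n:=\sum_{d,m\geq1}\kappa(d)\psi(m)q^{dm},\qquad
 B:=\sum_{d,m\geq1}\kappa(d)e(m)q^{dm}.
\]
Only finitely many $m$ contribute to $B$, so its coefficients are periodic.

Choose a prime $r\equiv1\pmod T$.  Since $r^3\equiv1\pmod\ell$, the
coefficient of $q^n$ in $A|T_r$ is $a(rn)+a(n/r)$, where $a(n/r)=0$ if
$r\nmid n$.  In a factorization $dm=rn$, at least one factor is divisible by
$r$.  Dividing it by $r$ changes neither $\kappa(d)$ nor $\psi(m)$.
Inclusion--exclusion therefore gives
\[
 a(rn)=2a(n)-a(n/r),
\]
and so $A|T_r=2A$.  Now put
\[
 G:=F_D|T_r-2F_D.
\]
Then $\ol G=B|T_r-2B$ has periodic coefficients, and so it is a rational
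function of $q$.  By Lemma~\ref{lem:poles}, we may apply
Lemma~\ref{lem:survival} with $Z=Z_1\cup Z_r$.  Part (3) of that lemma gives
$\ol G=0$.

On the other hand, let $y\in Z_r$ be the point given by
Proposition~\ref{prop:split} for this $Z$.  The form $F_D$ is regular at $y$,
so $\beta_y(G)=\pm r/D$ is a unit.  Part (1) of Lemma~\ref{lem:survival}
gives $\ol G\neq0$, a contradiction.

Finally, if only one class modulo $3$ occurred infinitely often among the
$p_D(m)$ with $(m,6)=1$, then $p_D(m)$ would eventually have period $6$
modulo $3$.  This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary~\ref{cor:density}}

A sequence that is eventually zero is eventually periodic.  By
Theorem~\ref{thm:main}, it therefore suffices to count the $D$ for which
$\ell$ splits in $K$.  For $\ell\leq3$, every $D$ qualifies.  For $\ell\geq5$,
each nonzero residue class modulo $\ell$ contains a proportion
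$\ell^{-1}(1-\ell^{-2})^{-1}$ of the square-free $D\equiv23\pmod{24}$, and
$\leg{-D}{\ell}=1$ on $(\ell-1)/2$ of these classes.  The product of these
two numbers is $\ell/(2(\ell+1))$. \qed

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

We show that each of the three conditions is equivalent to $\ol{F_D}=0$.  In
\eqref{eq:expansion}, the factor $\varepsilon(m)m^3$ is nonzero modulo $\ell$
exactly when $(m,6\ell)=1$.  By M\"obius inversion, $\ol{F_D}=0$ is therefore
equivalent to (1), and (1) clearly implies (2) and (3).  If (2) holds, then
only finitely many $m$ contribute to $\ol{F_D}$.  Its coefficients are then
periodic, and Lemma~\ref{lem:survival}(3) gives $\ol{F_D}=0$.  If (3) holds,
then $\ol{F_D}$ vanishes through order $8h(-D)+1$, and
Lemma~\ref{lem:survival}(2) gives the same conclusion.

Now assume that $\ol{F_D}=0$.  We saw in Section~\ref{sec:main} that this is
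impossible when $\ell$ splits in $K$.  Hence $\ell\geq5$ and
$\leg{-D}{\ell}\neq1$.  If \eqref{eq:few} held, then the point given by
Proposition~\ref{prop:nonsplit} would satisfy \eqref{eq:criterion}, because
$v(\beta_y(F_D))=-v(D)$.  This would contradict Lemma~\ref{lem:survival}(1).
Therefore, we have
\[
 h(-D)\leq\tau(D)\sum_{0<k<D/\ell}\tau\bigl(\ell k(D-\ell k)\bigr).
\]
The sum is not empty, and so $\ell<D$.  By the divisor bound, the right side
is $O_\epsilon(D^{1+\epsilon/2}/\ell)$.  Siegel's theorem
\cite[Chapter~21]{Davenport} gives $h(-D)\gg_\epsilon D^{1/2-\epsilon/2}$.  It
follows that $\ell\ll_\epsilon D^{1/2+\epsilon}$, which completes the proof of
\eqref{eq:necessary}. \qed

\end{document}
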